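\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sfD}{{\mathsf{D}}}
\newcommand{\sfT}{{\mathsf{T}}}
\newcommand{\UC}{{\mathrm{UC}}}
\newcommand{\Bir}{{\mathrm{Bir}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\NS}{{\mathrm{NS}}}
\newcommand{\Pic}{{\mathrm{Pic}}}
\newcommand{\Amp}{{\mathrm{Amp}}}
\newcommand{\Nef}{\overline{\mathrm{Amp}}}
\newcommand{\Eff}{{\mathcal B}^e}
\newcommand{\Mov}{{\mathcal M}^e}
\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\cO}{{\mathcal{O}}}

\title[The movable cone theorem for Wehler varieties]{Birational automorphisms and the movable cone of Calabi-Yau manifolds of Wehler type via descent and parity}
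\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Cantat and Oguiso proved that, for $n\geq 3$, a generic hypersurface of multi-degree $(2,\ldots,2)$ in $(\bbP^1)^{n+1}$ has no non-trivial automorphism, that its birational transformations form a universal Coxeter group, and that its movable effective cone is the Tits cone of this group. We give a short proof of the whole statement, which uses no minimal model theory and no theorem on Coxeter groups. A parity argument replaces the decomposition of birational maps into flops.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Universal Coxeter groups}\label{par:cox}
Fix an integer $n\geq 3$; the indices $j$ and $k$ run from $1$ to $n+1$. The \textbf{universal Coxeter group} $\UC(n+1)$ is the free product of $n+1$ groups $\langle t_j\rangle$ of order $2$. Its \textbf{geometric representation} $\rho$, on a real vector space $V$ with basis $(\alpha_j)$, is given by
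\[
\rho(t_j)\alpha_j=-\alpha_j,\qquad \rho(t_j)\alpha_k=\alpha_k+2\alpha_j\quad (k\neq j).
\]
Let $\rho^*$ be the dual representation. The \textbf{fundamental cone} and the \textbf{Tits cone} are
\[
\sfD=\{f\in V^*\mid f(\alpha_j)\geq 0 \text{ for all } j\},\qquad \sfT=\bigcup_{w\in \UC(n+1)}\rho^*(w)(\sfD).
\]
These definitions (see \cite[Chapter 5]{Hum}) are all that we need from the theory.

\subsection{Wehler varieties}
A \textbf{Wehler variety} is a smooth complex hypersurface $X$ of multi-degree $(2,\ldots,2)$ in $P=(\bbP^1)^{n+1}$. It is connected, being an ample divisor, and its canonical bundle is trivial, by adjunction. Forgetting the $j$-th coordinate gives a morphism $X\to(\bbP^1)^n$ of degree $2$. Let $\iota_j$ be the birational involution of $X$ that exchanges the two sheets, and let
\[
\Psi\colon \UC(n+1)\to\Bir(X)
\]
be the homomorphism with $\Psi(t_j)=\iota_j$.

\subsection{The cone conjecture}
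In $\NS(X;\R)=\NS(X)\otimes\R$ we have the \textbf{ample cone} $\Amp(X)$, its closure the \textbf{nef cone} $\Nef(X)$, and the \textbf{effective cone} $\Eff(X)$, which is the convex cone spanned by effective divisors. A divisor is movable if its linear system is non-empty and has no fixed component. The \textbf{movable cone} $\overline{\mathcal M}(X)$ is the closed convex cone spanned by such divisors, and the \textbf{movable effective cone} is
\[
\Mov(X)=\overline{\mathcal M}(X)\cap\Eff(X).
\]
Morrison and Kawamata conjectured that, for every Calabi-Yau manifold, the action of $\Bir(X)$ on $\Mov(X)$ has a rational polyhedral \textbf{fundamental domain} $\Delta$ (\cite{Mo}, \cite{Ka97}). This means that $\Mov(X)$ is the union of the cones $g^*\Delta$, and that $\Delta$ and $g^*\Delta$ have disjoint interiors when $g^*\neq\Id$.

\subsection{The theorem of Cantat and Oguiso}
Our purpose is to give a simpler proof of the following result, which is \cite[Theorems 1.3 and 4.1]{CO}. Here \textbf{generic} means outside a proper Zariski closed subset of the linear system $\vert -K_P\vert$.

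\begin{theorem}[Cantat and Oguiso]\label{main}
For a generic Wehler variety $X$ of dimension $n\geq 3$, the following assertions hold.
\begin{enumerate}
\item $\Aut(X)=\{\Id_X\}$.
\item $\Psi\colon\UC(n+1)\to\Bir(X)$ is an isomorphism.
\item $\Nef(X)$ is a rational simplicial cone, and it is a fundamental domain for the action of $\Bir(X)$ on $\Mov(X)$.
\item There is a linear isomorphism $\Phi\colon V^*\to\NS(X;\R)$ that conjugates $\rho^*$ to the representation of $\Bir(X)$ and satisfies
\[
\Phi(\sfD)=\Nef(X),\qquad \Phi(\sfT)=\Mov(X),\qquad \Phi(\overline{\sfT})=\overline{\mathcal M}(X).
\]
\end{enumerate}
\end{theorem}

The article \cite{CO} also studies the boundary of the movable cone, and Hilbert schemes of Enriques surfaces. We do not discuss those results.

\subsubsection{Earlier proofs}
Cantat and Oguiso compute $\Bir(X)$ first and the movable cone afterwards. They obtain the nef cone from a theorem of Koll\'ar \cite[Appendix]{Bo}, identify the flops of $X$ with the $\iota_j$, and apply Kawamata's theorem that flops connect minimal models \cite{Ka08}, which rests on \cite{BCHM}. They also use the faithfulness of $\rho$ and the convexity of $\sfT$. For Assertion (1), they show that $\Aut(X)$ is finite, rule out permutations of the factors, and diagonalize the remaining elements.

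Y\'a\~nez \cite{Ya} extends the description of $\Bir(X)$ and $\Mov(X)$ to complete intersections in products of projective spaces, with the same tools. Oda, Y\'a\~nez and Z\'u\~niga \cite[Theorem 4.1]{OYZ} prove the triviality of $\Aut(X)$ for very general hypersurfaces of Wehler type, by means of an incidence variety and Jordan decompositions, and rely on the earlier results for $\Bir(X)$. The recent work \cite{Og} also builds on \cite{CO}; it records that the genericity conditions are Zariski open.

\subsubsection{The present proof}
We reverse the order of the two main steps. The involutions move every effective class into the nef cone, and we apply this to the image of an ample class under $g\in\Bir(X)$. If the resulting class is ample, $g$ is a product of involutions $\iota_j$ and an automorphism. The only danger is to land on a wall of the nef cone. But the $\iota_j$ act trivially modulo $2$, so \textsl{a class with odd coordinates never lands on a wall}.

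There are two further shortcuts. The descent is applied directly to real classes, so that the convexity of $\sfT$ is not needed. Assertion (1) is reduced to one estimate, on divisors containing a double fiber, which treats all automorphisms of $P$ alike. The deepest result that we quote is the Lefschetz theorem for Picard groups.

Several ingredients come from \cite{CO} and are proved again here: the formula for $\iota_j^*$ and the extension of automorphisms to $P$ (Theorem 3.3 there), and above all the inequality $a_j+a_k\geq 0$ and the descent on the sum of the coordinates (Lemma 4.4 there). Reading off generators of a group from a fundamental domain is a classical idea, used for K3 surfaces in \cite[\S 3.4]{CO}. Our proof that $\Psi$ is injective is the usual ping-pong argument, and the method of counting hypersurfaces with a symmetry goes back at least to \cite{MM}.

\section{Divisor classes and involutions of Wehler varieties}\label{sec:classes}

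In this section we describe the nef cone of $X$ and the action of the $\iota_j$ on $\NS(X)$. These facts are known, and we include their short proofs.

\subsection{Notation}\label{par:notation}
Let $p_j\colon P\to\bbP^1$ be the $j$-th projection, with homogeneous coordinates $[x_j:y_j]$. Put $H_j=p_j^*\cO(1)$ and $h_j=H_j\vert_X$. For each $j$, write the equation of $X$ as
\begin{equation}\label{eq:X}
A_j\,x_j^2+B_j\,x_jy_j+C_j\,y_j^2=0,
\end{equation}
where $A_j$, $B_j$, $C_j$ are forms of multi-degree $(2,\ldots,2)$ on the product $(\bbP^1)^n$ of the other factors. Let $Z_j\subset(\bbP^1)^n$ be the set of their common zeros. It is cut out by three sections of a very ample line bundle and $n\geq 3$, so it is not empty. In Sections \ref{sec:classes} to \ref{sec:cone} we assume that
\begin{equation}\label{eq:star}
X \text{ is smooth, and } \dim Z_j=n-3 \text{ for all } j. \tag{$*$}
\end{equation}
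This holds for generic $X$ by Bertini's theorem, since for each fixed $j$ the triple $(A_j,B_j,C_j)$ is arbitrary.

\subsection{Nef and effective classes}
The Lefschetz theorem says that a smooth ample divisor in a complex projective manifold of dimension at least $4$ has the same Picard group as the manifold, by restriction (\cite[Example 3.1.25]{La}). Thus the $h_j$ form a basis of $\Pic(X)$. For $z\in Z_j$, the line $\ell_j=\{z\}\times\bbP^1$ lies on $X$, and
\begin{equation}\label{eq:lines}
(h_k\cdot\ell_j)=\delta_{jk}.
\end{equation}
Hence $\Pic(X)=\NS(X)=\bigoplus_j\Z h_j$. For $u\in\NS(X;\R)$, write
\[
u=\sum_j a_j(u)\,h_j\qquad\text{and}\qquad s(u)=\sum_j a_j(u).
\]

\begin{lemma}\label{lem:cones}
Let $u$ be an element of $\NS(X;\R)$.
\begin{enumerate}
\item The class $u$ is nef if and only if $a_j(u)\geq 0$ for all $j$. It is very ample if the $a_j(u)$ are positive integers.
\item If $u\in\Eff(X)$, then $a_j(u)+a_k(u)\geq 0$ for all $j\neq k$, and $s(u)\geq 0$.
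\end{enumerate}
\end{lemma}

\begin{proof}
The $h_j$ are base point free, hence nef; conversely $a_j(u)=(u\cdot\ell_j)\geq 0$ if $u$ is nef. A class with positive integer coordinates is very ample already on $P$. This proves (1). For (2), intersect $u$ with the $n-1$ base point free classes $h_i$, $i\neq j,k$. Since $X$ has class $2\sum_i H_i$ and $H_i^2=0$, we get
\[
0\leq \Big(u\cdot\prod_{i\neq j,k}h_i\Big)=2\big(a_j(u)+a_k(u)\big).
\]
Summing over all pairs gives $s(u)\geq 0$.
\end{proof}

\subsection{The action of birational transformations}
The next lemma is standard; compare \cite[Lemma 1.5]{Ka97}.

\begin{lemma}\label{lem:pseudo}
Every $g\in\Bir(X)$ is an isomorphism in codimension one. Hence $g_*=(g^{-1})^*$ defines an action of $\Bir(X)$ on the lattice $\NS(X)$, which preserves $\Eff(X)$ and $\Mov(X)$. If there is a very ample class $u$ such that $g_*u$ is very ample, then $g\in\Aut(X)$.
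\end{lemma}

\begin{proof}
Let $U$ and $U'$ be the domains of definition of $g$ and $g^{-1}$; their complements have codimension at least $2$. Let $\omega$ be a nowhere vanishing holomorphic $n$-form on $X$. The form $g^*\omega$ extends from $U$ to $X$, so it is a non-zero constant multiple of $\omega$. Thus $g\colon U\to X$ is \'etale and birational, hence an open immersion, and $g(U)\subset U'$. By symmetry, $g$ is an isomorphism from $U$ to $U'$. It therefore transports divisors, line bundles and their sections on $X$.

In particular, $g^*$ maps a basis of $H^0(X,g_*u)$ to a basis of $H^0(X,u)$. If both classes are very ample, these bases define projective embeddings $\varphi'$ and $\varphi$ of $X$ with $\varphi=\varphi'\circ g$ on $U$. The embeddings then have the same image, and $g=(\varphi')^{-1}\circ\varphi$ is an automorphism.
\end{proof}

\begin{lemma}\label{lem:vieta}
For all $u\in\NS(X;\R)$ and $k\neq j$,
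\begin{equation}\label{eq:reflection}
a_j(\iota_{j*}u)=-a_j(u),\qquad a_k(\iota_{j*}u)=a_k(u)+2a_j(u).
\end{equation}
\end{lemma}

\begin{proof}
We have $\iota_{j*}=\iota_j^*$, and $\iota_j^*h_k=h_k$ because $p_k\circ\iota_j=p_k$. Let $U$ be the open subset of $X$ on which $\iota_j$ is defined and $(A_j,B_j,C_j)\neq(0,0,0)$. Since $Z_j\times\bbP^1$ has dimension $n-2$, the complement of $U$ has codimension at least $2$. The two roots of \eqref{eq:X} are $[x:y]=p_j$ and $[x':y']=p_j\circ\iota_j$, so
\[
[A_j:B_j:C_j]=[yy':-(xy'+x'y):xx']
\]
as morphisms $U\to\bbP^2$. Pulling back $\cO(1)$ gives $2\sum_{k\neq j}h_k=h_j+\iota_j^*h_j$ in $\Pic(U)=\Pic(X)$, and \eqref{eq:reflection} follows.
\end{proof}

\begin{remark}
The condition on $Z_j$, which is also imposed in \cite[\S 3.2.2]{CO}, cannot be omitted. A generic hypersurface of the form $A_1x_1^2+C_1y_1^2=0$ is smooth, but its involution $\iota_1$ is $x_1\mapsto -x_1$ and acts trivially on $\NS(X)$.
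\end{remark}

\section{Automorphisms}\label{sec:aut}

The two lemmas of this section prove Assertion (1) of Theorem \ref{main}. Let
\[
G=\PGL_2(\C)^{n+1}\rtimes{\mathfrak S}_{n+1}
\]
act on $P$, the symmetric group permuting the factors.

\begin{lemma}\label{lem:extend}
Every automorphism $g$ of $X$ is the restriction of an element of $G$.
\end{lemma}

\begin{proof}
The line bundle $\cO_P(H_j-X)$ has degree $-1$ on the $j$-th factor, so all its cohomology vanishes by the K\"unneth formula. Hence $H^0(P,H_j)=H^0(X,h_j)$, and $p_j\vert_X$ is the morphism defined by the complete linear system $\vert h_j\vert$. The $h_j$ are the primitive generators of the extremal rays of $\Nef(X)$, so $g^*h_j=h_{\sigma(j)}$ for a permutation $\sigma$. Therefore $p_j\circ g=\gamma_j\circ p_{\sigma(j)}$ on $X$, with $\gamma_j\in\PGL_2(\C)$.
\end{proof}

\begin{lemma}\label{lem:generic}
A generic member of $\vert -K_P\vert$ is invariant under no element of $G\setminus\{\Id\}$.
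\end{lemma}

\begin{proof}
Fix $g\in G\setminus\{\Id\}$. The $g$-invariant members of $\vert -K_P\vert$ form a finite union of projective spaces $\bbP(E)$, where $E$ runs over the eigenspaces of a linear lift of $g$ to $H^0(P,-K_P)$. We bound the codimension of $E$.

The map $g$ permutes the fibers of the $n+1$ projections $p_j$, and every point of $P$ is an intersection of such fibers. So there is a fiber $Y$ with $g(Y)\neq Y$. The forms in $H^0(P,-K_P)$ that vanish doubly along $Y$ make up a subspace $L$ of dimension $3^n$. Those in $L\cap E$ also vanish doubly along $g(Y)$. Hence $\dim(L\cap E)\leq 3^{n-1}$ if $Y$ and $g(Y)$ are fibers of different projections, and $L\cap E=0$ otherwise. In both cases, since $n\geq 3$,
\[
\operatorname{codim}E\ \geq\ 3^n-3^{n-1}\ >\ 3(n+1)=\dim G.
\]
It follows that the algebraic set
\[
\{(g,X)\in (G\setminus\{\Id\})\times\vert -K_P\vert \ \mid\ g(X)=X\}
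\]
has smaller dimension than $\vert -K_P\vert$. Its projection to $\vert -K_P\vert$ is therefore not Zariski dense.
\end{proof}

\section{The movable cone and birational transformations}\label{sec:cone}

\subsection{Statement}
The rest of Theorem \ref{main} follows from the next result, whose proof uses only Section \ref{sec:classes}. For $w\in\UC(n+1)$ and $u\in\NS(X;\R)$, we write $wu$ for $\Psi(w)_*u$.

\begin{theorem}\label{thm:cone}
Let $X$ be a Wehler variety of dimension $n\geq 3$ that satisfies \eqref{eq:star}.
\begin{enumerate}
\item For every $u\in\Eff(X)$, there is $w\in\UC(n+1)$ such that $wu$ is nef.
\item If $u\in\Amp(X)$ and $w\neq 1$, then $wu$ is not nef.
\item For every $g\in\Bir(X)$, there is $w\in\UC(n+1)$ such that $\Psi(w)\circ g$ is an automorphism.
\end{enumerate}
\end{theorem}

\subsection{Proof}

\begin{proof}[Proof of Assertion (1)]
Write $u=\sum_{i=1}^m r_iD_i$, with real numbers $r_i>0$ and effective integral classes $D_i$. For every $w$,
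\[
s(wu)=\sum_{i=1}^m r_i\,s(wD_i),
\]
and the $s(wD_i)$ are non-negative integers by Lemma \ref{lem:cones}(2). Only finitely many numbers of this form lie below a given bound. So $s$ has a minimum on the orbit of $u$, say at $v=wu$. By \eqref{eq:reflection},
\[
0\leq s(t_jv)-s(v)=2(n-1)\,a_j(v)
\]
for all $j$. Thus $v$ is nef.
\end{proof}

\begin{proof}[Proof of Assertion (2)]
Write $w=t_jw'$ as a reduced word, that is, with no two consecutive letters equal. We show that $a_j(wu)<0$, by induction on the length of $w$. By \eqref{eq:reflection}, this amounts to $a_j(w'u)>0$. If $w'=1$, this holds because $u$ is ample. Otherwise $w'$ begins with a letter $t_k\neq t_j$, and $a_k(w'u)<0$ by induction. As $w'u\in\Eff(X)$, Lemma \ref{lem:cones}(2) gives $a_j(w'u)\geq -a_k(w'u)>0$.
\end{proof}

\begin{proof}[Proof of Assertion (3)]
The map $g_*$ is an automorphism of the lattice $\NS(X)$, so it is bijective modulo $2$. Hence there is a class $u$, with coordinates in $\{1,2\}$, such that all coordinates of $g_*u$ are odd. The class $u$ is very ample, so $g_*u$ is effective, and Assertion (1) provides $w$ such that $v=w(g_*u)$ is nef. By \eqref{eq:reflection}, the coordinates of $v$ are still odd. Being odd and non-negative, they are positive, and $v$ is very ample. Thus $\Psi(w)\circ g$ maps the very ample class $u$ to the very ample class $v$. It is an automorphism by Lemma \ref{lem:pseudo}.
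\end{proof}

\subsection{Proof of Theorem \ref{main}}
A generic $X$ satisfies \eqref{eq:star}, and $\Aut(X)=\{\Id_X\}$ by Lemmas \ref{lem:extend} and \ref{lem:generic}. The homomorphism $\Psi$ is injective by Theorem \ref{thm:cone}(2) and surjective by Theorem \ref{thm:cone}(3). This proves Assertions (1) and (2).

The nef cone is spanned by the basis $(h_j)$, so it is rational and simplicial. It is contained in $\Mov(X)$, because the $h_j$ are base point free. The invariance of $\Mov(X)$ and Theorem \ref{thm:cone}(1) give
\[
\bigcup_w w\,\Nef(X)\ \subset\ \Mov(X)\ \subset\ \Eff(X)\ \subset\ \bigcup_w w\,\Nef(X),
\]
so these sets are equal. By Theorem \ref{thm:cone}(2), $w\,\Amp(X)$ and $\Amp(X)$ are disjoint for $w\neq 1$. This proves Assertion (3).

Finally, define $\Phi(f)=\sum_j f(\alpha_j)h_j$ for $f\in V^*$. By \S\ref{par:cox}, the form $\rho^*(t_j)f$ takes the value $-f(\alpha_j)$ on $\alpha_j$, and the value $f(\alpha_k)+2f(\alpha_j)$ on $\alpha_k$ for $k\neq j$. These are the formulas \eqref{eq:reflection}, so
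\[
\Phi\circ\rho^*(w)=\Psi(w)_*\circ\Phi\qquad\text{for all } w\in\UC(n+1).
\]
Lemma \ref{lem:cones}(1) says that $\Phi(\sfD)=\Nef(X)$, and taking orbits gives $\Phi(\sfT)=\Mov(X)$. The convex cone $\Mov(X)$ contains all movable classes, so its closure is $\overline{\mathcal M}(X)$; hence $\Phi(\overline{\sfT})=\overline{\mathcal M}(X)$. This proves Assertion (4). \qed

\end{document}
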